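\documentclass{ws-procs975x65}
\begin{document}
\title{From Spinon Trapping to Spinon Emission --- \\ Neutrinos and Reconnecting Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinon zero modes are trapped on the vortices of a chargon condensate, and it has been suggested that they are released as energetic neutrinos when the vortices reconnect. We compute this release. The Dirac equation on a vortex carrying an arbitrary travelling wave is reduced, without approximation, to the problem of a kicked planar atom. This gives bounds on the emission for every profile and winding number. For thin vortices we construct an explicit reconnecting condensate, and find the emission spectrum of its kinks in closed form, for all spinon energies, crossing angles and collision speeds. A zero mode survives with probability $(1+Q^2/4m^2)^{-3}$, where $m$ is the bulk mass and $Q$ is a momentum transfer fixed by the kinematics. One kink limits the trapped current, however large it was before, and the mean spinon energy grows at most by a geometrical factor.
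\end{abstract}

\bodymatter

\section{The spinon-vortex bound state and its stability}

A vortex line can store fermions with energies far above their mass. In the spin-charge separation picture of Ref.~\cite{Xiong} the vortex lives in a chargon condensate $\mathcal B$, and the stored fermions are spinons $\mathcal F$, which may be identified with neutrinos. As in the zero-mode analysis of that paper we keep only the Yukawa coupling between the two sectors, and treat $\mathcal B$ as a background. With the coupling constant absorbed in $\mathcal B$,
\begin{equation}\label{eom}
i\gamma^\mu\partial_\mu\mathcal F_L=\mathcal B^*\mathcal F_R,\qquad
i\gamma^\mu\partial_\mu\mathcal F_R=\mathcal B\,\mathcal F_L,\qquad
\Box\mathcal B+g(|\mathcal B|^2-m^2)\mathcal B=0,
\end{equation}
where $m$ is the spinon mass in the bulk. A straight vortex $\mathcal B=f(\rho)e^{i\theta}$ binds a chiral zero mode with profile $\exp(-\int_0^\rho f)$ \cite{JR,Witten,CH}. This static solution is the one used in Ref.~\cite{Xiong}. Emission at a reconnection is proposed there but not calculated.

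Escape from a smoothly bent vortex has been studied for a long time. For a radius of curvature $R$ the critical energy was estimated as $m$ in Ref.~\cite{Witten} and as $m^2R$ in Ref.~\cite{BM}. The recent classical and tunnelling calculations of Ref.~\cite{Harigaya} give $m\sqrt{mR}$. Refs.~\cite{Ibe,Abe} treat small static displacements of the core in the Born approximation, for fermions and bosons respectively. A reconnection, however, produces kinks of finite angle which move at the speed of light \cite{HK}, and these lie outside all of the above approximations. Energetic fermions are expected on classical grounds to fly off such a bend, while the Born estimate of Ref.~\cite{Ibe} suggests that the escape is suppressed when the core is thin. We know of no non-perturbative calculation of it.

Here we give one. Section 2 reduces the Dirac equation, and Sec.~3 derives bounds which hold for any vortex. Section 4 gives the spectrum for a thin vortex, Eqs.~(\ref{P0}), (\ref{d2p}) and (\ref{dM}). Section 5 shows that these formulas govern an actual reconnection, with the momentum transfer (\ref{Q}).

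\section{Kicked atoms from travelling waves}

Let ${\bf x}=(x_1,x_2)$ be the transverse coordinates, and set
\begin{equation}
s=\tfrac12(t+z),\qquad v=t-z,\qquad \Box=2\partial_s\partial_v-\nabla^2 .
\end{equation}
If $\mathcal B_0({\bf x})$ is a static vortex, then
\begin{equation}\label{wave}
\mathcal B=\mathcal B_0({\bf y}),\qquad {\bf y}={\bf x}-{\bf X}(s),
\end{equation}
solves the chargon equation exactly for every ${\bf X}(s)$. This is the travelling wave of Ref.~\cite{VV}. We allow any winding number, and assume that $\mathcal B_0$ is bounded, with $|\mathcal B_0|\to m$ and $\nabla\mathcal B_0\to0$ at infinity. We take ${\bf X}$ continuous and zero for $s<0$. The slope ${\bf V}={\bf X}'$ is piecewise $C^1$ and constant for large $s$. A kink is a jump of ${\bf V}$, and ${\bf V}$ need not be small.

We now use the light-front decomposition, familiar from electrons in plane waves and from the infinite-momentum frame \cite{Volkov,KS}. In the Weyl representation write $\mathcal F_R=(R_1,R_2)^T$ and $\mathcal F_L=(L_1,L_2)^T$, and regroup the components as $\mathcal F_+=(R_1,L_2)^T$ and $\mathcal F_-=(R_2,L_1)^T$. The spinon equations become
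\begin{equation}\label{LF}
i\partial_s\mathcal F_+=D^\dagger\mathcal F_-,\qquad 2i\partial_v\mathcal F_-=D\mathcal F_+ ,
\end{equation}
where, with $\hat{\bf p}=-i\nabla$,
\begin{equation}
D=\Gamma(\hat{\bf p})+\begin{pmatrix}0&\mathcal B\\ \mathcal B^*&0\end{pmatrix},\qquad
\Gamma({\bf q})=\begin{pmatrix}q_1+iq_2&0\\0&-q_1+iq_2\end{pmatrix}.
\end{equation}
Note that $\Gamma({\bf q})^\dagger\Gamma({\bf q})={\bf q}^2$. A zero mode is a normalized solution of $D\varphi=0$. It moves towards $+z$, against the wave (\ref{wave}).\footnote{A wave ${\bf X}(v)$ moving with the spinon does nothing to it. For any function $a$, the fields $\mathcal F_+=a(v)\varphi({\bf x}-{\bf X}(v))$, $\mathcal F_-=0$ solve Eq.~(\ref{LF}).}

The background does not depend on $v$, so we may put $\mathcal F_+=e^{-ikv}\psi(s,{\bf x})$. Here $k>0$ is the energy of the incoming zero mode in the rest frame of the straight vortex. Particles and antiparticles have opposite signs of $k$, so the wave creates no pairs and the problem is a one-particle one. The second of Eqs.~(\ref{LF}) gives $\mathcal F_-=D\mathcal F_+/2k$, and the first then reads
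\begin{equation}\label{Sch}
i\partial_s\psi=\frac{H}{2k}\,\psi,\qquad H=D^\dagger D .
\end{equation}
The conserved norm $\int|\psi|^2d^2x$ measures the usual probability.\footnote{Current conservation has the form $\partial_s|\mathcal F_+|^2+2\partial_v|\mathcal F_-|^2+\nabla\cdot{\bf j}=0$. For packets with $k$ bounded away from zero, $\mathcal F_-$ is square integrable in $v$, and nothing is lost through $v=\pm\infty$. The charge at time $t$ on either side of a plane $s={\rm const}$ is therefore the flux through the corresponding half of that plane. Hence the light-front and equal-time norms agree, and $\mathcal F$ tends in norm to the incoming and outgoing straight-vortex solutions as $t\to\mp\infty$.}

To follow the core, define ${\bf q}(s)=k{\bf V}(s)$ and
$\psi=\exp\big(\frac{i}{2k}\int_0^s{\bf q}^2ds'\big)\,\chi(s,{\bf y})$. The derivative $\partial_s$ at fixed ${\bf x}$ equals $\partial_s-{\bf V}\cdot\nabla$ at fixed ${\bf y}$, so that
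\begin{equation}\label{chi}
i\partial_s\chi=\frac{H_{{\bf q}(s)}}{2k}\,\chi,\qquad \chi(0)=\varphi,
\end{equation}
with
\begin{equation}\label{Hq}
H_{\bf q}=H-2{\bf q}\cdot\hat{\bf p}+{\bf q}^2
=e^{i{\bf q}\cdot{\bf y}}He^{-i{\bf q}\cdot{\bf y}}
=D_{\bf q}^\dagger D_{\bf q},\qquad D_{\bf q}=D-\Gamma({\bf q}).
\end{equation}
From here on $D$ and $H$ are the operators of the static vortex $\mathcal B_0({\bf y})$. No approximation has been made.\footnote{For a gauged vortex the travelling wave has the potential $A_i({\bf y})dy^i$. Equations (\ref{chi}), (\ref{Hq}) and the bounds of Sec.~3 then hold with $\nabla$ replaced by the covariant derivative.} Equation (\ref{chi}) describes a planar atom whose electron has mass $k$ and whose nucleus follows the path ${\bf X}(s)$.

After the wave has passed, ${\bf q}$ is constant, and we expand $e^{-i{\bf q}\cdot{\bf y}}\chi$ in eigenfunctions $H\Phi=M^2\Phi$. Up to a constant phase each of them gives
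\begin{equation}\label{out}
\mathcal F_+=\exp\Big[-ikv-i\,\frac{M^2+{\bf q}^2}{2k}\,s+i{\bf q}\cdot{\bf x}\Big]\,\Phi({\bf y}).
\end{equation}
Thus $M$ is the invariant mass of the motion along the outgoing vortex. States with $M<m$ are trapped, and the continuum begins at $M=m$. We define the emission probability $P_{\rm em}$ as the weight of $M\ge m$. If $\Phi$ has asymptotic momentum $\boldsymbol\kappa$, then $M^2=m^2+\kappa^2$, and the free spinon has transverse momentum and energy
\begin{equation}\label{kin}
{\bf p}=\boldsymbol\kappa+{\bf q},\qquad E'=k+\frac{m^2+{\bf p}^2}{4k}.
\end{equation}

Two special waves are instructive. For a constant ${\bf X}''$, of order $1/R$, the function $e^{-i{\bf q}\cdot{\bf y}}\chi$ feels a uniform force $-k{\bf X}''$. This is a Stark problem with dimensionless field of order $k^2/m^3R$, in agreement with the scale found in Ref.~\cite{Harigaya}. For a single kink, ${\bf q}$ jumps at $s=0$ while $\chi$ is continuous. The state to be expanded is then
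\begin{equation}\label{kick}
e^{-i{\bf q}\cdot{\bf y}}\varphi({\bf y}).
\end{equation}
This is Migdal's suddenly kicked atom \cite{Migdal}, and for a kink it is exact. Let $P$ and $P'$ be the null four-momenta of a zero mode before and after the kink. From Eq.~(\ref{out}) with $M=0$, the size $Q=|{\bf q}|$ of the kick has the invariant form
\begin{equation}\label{inv}
Q^2=2P\cdot P',\qquad P'\cdot n=P\cdot n,
\end{equation}
where $n=(1,0,0,-1)$ is the null direction of the kink.

\section{Spinon and kink: general bounds}

Let $\tau=\int|d{\bf V}|$ be the total variation of the slope, jumps included. Where ${\bf q}$ is smooth, Eq.~(\ref{chi}) gives
\begin{equation}
\frac{d}{ds}\|D_{\bf q}\chi\|^2=\langle\chi,(\partial_sH_{\bf q})\chi\rangle
=-2\,{\rm Re}\,\langle D_{\bf q}\chi,\Gamma({\bf q}')\chi\rangle\le2|{\bf q}'|\,\|D_{\bf q}\chi\| .
\end{equation}
At a jump, $\|D_{\bf q}\chi\|$ changes by at most $|\Delta{\bf q}|$. Since it vanishes initially, $\|D_{\bf q}\chi\|\le k\tau$ at all times. At the end its square is $\langle M^2\rangle$, and Markov's inequality bounds $P_{\rm em}$. The energy operator is $i\partial_t=i\partial_v+\frac i2\partial_s$, whose mean is $k+\|D\chi\|^2/4k$ by Eq.~(\ref{Sch}). Also $\|D\chi\|\le\|D_{\bf q}\chi\|+|{\bf q}|\le2k\tau$. Hence for every travelling wave
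\begin{equation}\label{upper}
\langle M^2\rangle\le k^2\tau^2,\qquad
P_{\rm em}\le\frac{k^2\tau^2}{m^2},\qquad
\langle E'\rangle\le k\,(1+\tau^2),
\end{equation}
where the means are taken over all final states, trapped or free.

For a single kink there is a converse. Since $D\varphi=0$,
\begin{equation}
\langle M^2\rangle=\|\Gamma({\bf q})\varphi\|^2=Q^2,\qquad
H_{\bf q}\varphi=(Q^2-2{\bf q}\cdot\hat{\bf p})\varphi .
\end{equation}
The first bound in (\ref{upper}) is therefore attained. The variance of $M^2$ is
\begin{equation}\label{var}
\sigma^2=4\|{\bf q}\cdot\nabla\varphi\|^2\le\mu^2Q^2,\qquad
\mu\equiv2\max_{|{\bf e}|=1}\|{\bf e}\cdot\nabla\varphi\| ,
\end{equation}
so $\mu$ measures the inverse width of the zero mode. Cantelli's inequality states that a random variable lies below its mean by at least $c>0$ with probability at most $\sigma^2/(\sigma^2+c^2)$. With $c=Q^2-m^2$ we get
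\begin{equation}\label{lower}
1-P_{\rm em}\le\frac{\mu^2}{\mu^2+(Q-m^2/Q)^2}\qquad(Q>m).
\end{equation}
Whatever the profile, a spinon stays trapped for $Q\ll m$, and is emitted with probability tending to one for $Q\gg m,\mu$.

This limits the current which can pass a kink. By the Pauli principle, each zero mode holds at most $dk/2\pi$ spinons per unit length in the energy interval $dk$. Put $Q=k|{\bf V}|$. For $Q>m$ use Eq.~(\ref{lower}) and the variable $r=Q-m^2/Q$, for which $dQ\le dr$. The number of spinons left trapped, per zero mode and per unit length of the incoming vortex, obeys
\begin{equation}\label{cap}
N\le\frac1{2\pi|{\bf V}|}\Big(m+\int_0^\infty\frac{\mu^2\,dr}{\mu^2+r^2}\Big)
=\frac{m+\pi\mu/2}{2\pi|{\bf V}|}.
\end{equation}
This counts the massive bound states too, and it does not depend on the initial Fermi energy.

A physical kink has a finite width. Suppose that the slope reaches its final value ${\bf V}$ during $0<s<w$, never exceeding it in magnitude. By Eq.~(\ref{var}), $\|H_{{\bf q}(s)}\varphi\|\le Q\sqrt{Q^2+\mu^2}$. Duhamel's formula for Eq.~(\ref{chi}) then gives
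\begin{equation}\label{width}
\|\chi(w)-\varphi\|\le\frac1{2k}\int_0^w\|H_{{\bf q}(s)}\varphi\|\,ds\le\frac d2\sqrt{Q^2+\mu^2},\qquad d=w|{\bf V}| .
\end{equation}
Every probability differs from its sharp-kink value by at most this amount. Here $d$ is the transverse distance over which the kink is rounded.

\section{Thin vortices and the planar hydrogen atom}

For a vortex of unit winding, $\mathcal B_0=f(\rho)e^{i\theta}$, we have $(\partial_1-i\partial_2)\mathcal B_0=f'+f/\rho$, and
\begin{equation}
H=-\nabla^2+f^2+\Big(f'+\frac f\rho\Big)\sigma_2 .
\end{equation}
The zero mode lies in the channel where the Pauli matrix $\sigma_2$ equals $-1$, and the kick (\ref{kick}) does not change the channel. A light spinon has a Compton wavelength much larger than the core radius $\delta$. The relevant limit is then $f\equiv m$:\footnote{Let $f=m\,h(\rho/\delta)$, with $h$ increasing from $0$ to $1$. As $\delta\to0$ the condensate converges boundedly and almost everywhere. So the transverse Dirac operator converges in the strong resolvent sense, and $\varphi$ converges in norm. The distribution of $M^2$ then converges weakly. Its limit has no atom at $m^2$, so $P_{\rm em}$ converges as well.}
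\begin{equation}\label{hyd}
H=-\nabla^2-\frac m\rho+m^2,\qquad \varphi=m\sqrt{2/\pi}\;e^{-m\rho},\qquad \mu=\sqrt2\,m .
\end{equation}
The thin vortex is a planar hydrogen atom, as was noticed in the study of its static spectrum in Ref.~\cite{Seradjeh}. Its bound states have $M^2=m^2[1-(2j+1)^{-2}]$, $j=0,1,\dots$

The amplitude to remain in the zero mode is $\int\varphi^2e^{-i{\bf q}\cdot{\bf y}}d^2y=8m^3(4m^2+Q^2)^{-3/2}$. The survival probability is therefore
\begin{equation}\label{P0}
P_0=\Big(1+\frac{Q^2}{4m^2}\Big)^{-3}.
\end{equation}
Since $\int_0^\infty P_0\,dQ=3\pi m/8$, at most $3m/(16|{\bf V}|)$ zero modes per unit incoming length survive a kink. This value is approached as the initial Fermi energy tends to infinity.

The emission spectrum follows from the planar version of Bethe's calculation for hydrogen \cite{Bethe}, which we carry out in full. The continuum of (\ref{hyd}) is spanned by the Coulomb waves \cite{Barton,Yafaev}
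\begin{equation}
\Phi^{+}_{\boldsymbol\kappa}=C\,e^{i\boldsymbol\kappa\cdot{\bf y}}\,
{}_1F_1\big(i\eta;\tfrac12;i\kappa\rho-i\boldsymbol\kappa\cdot{\bf y}\big),\qquad
\eta=\frac m{2\kappa},\qquad |C|^2=\frac2{1+e^{-2\pi\eta}},
\end{equation}
normalized to $(2\pi)^2\delta(\boldsymbol\kappa-\boldsymbol\kappa')$. The state with outgoing momentum $\boldsymbol\kappa$ is $(\Phi^+_{-\boldsymbol\kappa})^*$. With ${\bf p}=\boldsymbol\kappa+{\bf q}$ we thus have
\begin{equation}\label{amp}
\frac{dP_{\rm em}}{d^2p}=\frac{|C|^2}{(2\pi)^2}\,\frac{2m^2}\pi\,|I'(m)|^2,
\end{equation}
where
\begin{equation}
I(\lambda)=\int\frac{d^2y}\rho\,e^{-\lambda\rho-i{\bf p}\cdot{\bf y}}\,
{}_1F_1\big(i\eta;\tfrac12;i\kappa\rho+i\boldsymbol\kappa\cdot{\bf y}\big).
\end{equation}

Choose the first axis along $-\boldsymbol\kappa$ and put $y_1+iy_2=(\xi+i\zeta)^2$. Then $d^2y/\rho=2\,d\xi\,d\zeta$, with $(\xi,\zeta)$ running over the whole plane, and the argument of ${}_1F_1$ is $2i\kappa\zeta^2$. The integral over $\xi$ is Gaussian, and leaves
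\begin{equation}
I=2\sqrt{\frac\pi{\lambda+ip_1}}\int d\zeta\,e^{-A\zeta^2}\,{}_1F_1\big(i\eta;\tfrac12;2i\kappa\zeta^2\big),\qquad
A=\frac{\lambda^2+{\bf p}^2}{\lambda+ip_1}.
\end{equation}
For large $\lambda$ we integrate term by term, and the remaining integral is the binomial series of $\sqrt{\pi/A}\,(1-2i\kappa/A)^{-i\eta}$. Using $\kappa p_1=-\boldsymbol\kappa\cdot{\bf p}$ we find
\begin{equation}
I(\lambda)=2\pi\,(\lambda^2+{\bf p}^2)^{-1/2+i\eta}\,\big[Q^2+(\lambda-i\kappa)^2\big]^{-i\eta},
\end{equation}
which extends to all $\lambda>0$ by analyticity. Define
\begin{equation}
Z=Q^2+(m-i\kappa)^2=|Z|e^{-i\vartheta},\quad 0<\vartheta<\pi,\qquad
S=\frac{e^{-m\vartheta/\kappa}}{1+e^{-\pi m/\kappa}} .
\end{equation}
Then $|I(m)|^2=4\pi^2e^{-m\vartheta/\kappa}/(m^2+{\bf p}^2)$. With $\hat{\boldsymbol\kappa}=\boldsymbol\kappa/\kappa$, the logarithmic derivative is
\begin{equation}
-\frac{I'(m)}{I(m)}=\frac{im}\kappa\Big[\frac{m-i\kappa}Z-\frac{m+i\kappa}{m^2+{\bf p}^2}\Big]
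=\frac{2m\,({\bf q}\cdot{\bf p}+im\,{\bf q}\cdot\hat{\boldsymbol\kappa})}{(m^2+{\bf p}^2)\,Z}.
\end{equation}
Inserting these in Eq.~(\ref{amp}), we obtain the momentum distribution of the emitted spinons,
\begin{equation}\label{d2p}
\frac{dP_{\rm em}}{d^2p}=\frac{16m^4}\pi\,S\;
\frac{({\bf q}\cdot{\bf p})^2+m^2({\bf q}\cdot\hat{\boldsymbol\kappa})^2}{(m^2+{\bf p}^2)^3\,|Z|^2}.
\end{equation}
Together with Eq.~(\ref{kin}) and $p_z=2k-E'$, it determines both their energies and their directions.

The angular integral is elementary. Let $c$ be the cosine of the angle between $\boldsymbol\kappa$ and $-{\bf q}$, and let $a=M^2+Q^2$, $b=2\kappa Q$. Then $m^2+{\bf p}^2=a-bc$ and $a^2-b^2=|Z|^2$, and the numerator in (\ref{d2p}) is $Q^2(Q^2-bc+M^2c^2)$. The angular average of $(a-bc)^{-1}$ is $(a^2-b^2)^{-1/2}$. Differentiating it twice gives
\begin{equation}
\Big\langle\frac{(1,\;c,\;c^2)}{(a-bc)^3}\Big\rangle=\frac{(2a^2+b^2,\;3ab,\;a^2+2b^2)}{2|Z|^5}.
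\end{equation}
Now $Q^2(2a^2+b^2)-3ab^2+M^2(a^2+2b^2)=(2Q^2+M^2)|Z|^2$, and therefore
\begin{equation}\label{dM}
P_{\rm em}=\int_{m^2}^\infty dM^2\;
\frac{8m^4Q^2\,(2Q^2+M^2)\,S}{\big[m^2+(\kappa-Q)^2\big]^{5/2}\big[m^2+(\kappa+Q)^2\big]^{5/2}} .
\end{equation}

The result depends only on $Q/m$. It is proportional to $Q^2/m^2$ at small $Q$, so the bound on $P_{\rm em}$ in (\ref{upper}) has the right order. For $Q\to\infty$ at fixed ${\bf p}$, Eq.~(\ref{d2p}) tends to $2m^4/[\pi(m^2+{\bf p}^2)^3]$, which integrates to one. In this limit the spinon goes straight on, within an angle of order $m/k$. For $|{\bf p}|\gg m,Q$ the ideal kink has the power tail
\begin{equation}\label{tail}
\frac{dP_{\rm em}}{dE'}\simeq\frac{m^4Q^2}{16\,k^3E'^4}.
\end{equation}
There is no suppression by the core radius, in contrast with the estimate of Ref.~\cite{Ibe}. The perturbation used there displaces the modulus of the condensate. A thin vortex binds the spinon through its winding phase, and this phase moves with the core.

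\section{Neutrinos and reconnection}

Do these formulas apply when two vortices really reconnect? A travelling wave never changes the topology of a vortex, so this needs a separate argument. We use the standard leading-order description of thin vortices \cite{HK}. The condensate is $\mathcal B=me^{i\Theta}$, with $\Box\Theta=0$ away from the vortices. The vortices move as free Nambu--Goto strings and exchange partners when they cross. In this description the whole field of a reconnection can be written down.

Let two straight vortices cross at the origin. The worldsheet of vortex $i=1,2$ is spanned by two future null vectors $\ell_i$ and $n_i$, and its zero modes move along $\ell_i$. We take the four vectors to be linearly independent. To a four-vector $x$ assign the matrix
\begin{equation}
\hat x=\begin{pmatrix}t+z&x_1-ix_2\\x_1+ix_2&t-z\end{pmatrix},\qquad \det\hat x=x\cdot x .
\end{equation}
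Choose nonzero spinors with $\hat\ell_iu_i=0$ and $\hat n_j\nu_j=0$, and define
\begin{equation}
W_{ij}(x)=u_i^\dagger\,\hat x\,\nu_j .
\end{equation}
In a frame where $\ell_i$ and $n_j$ point along $+z$ and $-z$, $W_{ij}$ is a constant multiple of $x_1+ix_2$. So $\arg W_{ij}$ solves the wave equation, and is the phase of a straight unit vortex on the plane spanned by $\ell_i$ and $n_j$. Taking the determinant of the matrix $(W_{ij})$ gives
\begin{equation}\label{det}
W_{11}W_{22}-W_{12}W_{21}={\rm const}\times x\cdot x .
\end{equation}
Now set
\begin{equation}\label{rec}
\mathcal B=m\,\frac W{|W|},\qquad
W=\begin{cases}W_{11}W_{22}&\text{outside the future light cone of the origin,}\\
W_{12}W_{21}&\text{inside it.}\end{cases}
\end{equation}
By Eq.~(\ref{det}) the phase is continuous across the cone. Its normal derivative there is $x^\mu\partial_\mu\Theta$, which vanishes on both sides by homogeneity. Hence $\Box\Theta=0$ also holds across the cone, in the sense of distributions. Outside the cone the vortices are the two original ones. Inside it they occupy the wedges spanned by $(\ell_2,n_1)$ and $(\ell_1,n_2)$. Thus Eq.~(\ref{rec}) describes an exchange of partners, with four kinks leaving along $\ell_1,\ell_2,n_1,n_2$.\footnote{Gluing solutions along a light cone is familiar from the impulsive gravitational waves of colliding and snapping strings \cite{PG}.}

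A spinon which runs along vortex 1 towards the crossing meets the kink $n_1$ head on. Work in the frame where $\ell_1=(1,0,0,1)$ and $n_1=(1,0,0,-1)$. We may take
\begin{equation}
u_1^\dagger=(0,1),\qquad \nu_1=(1,0)^T,\qquad u_2^\dagger=(-\mathcal V/2,1),\qquad \nu_2=(\ast,1)^T,
\end{equation}
which defines $\mathcal V=V_1+iV_2$. Let the encounter take place near the point $Ln_1$. At $Ln_1+x$ we have
\begin{equation}
W_{11}=x_1+ix_2,\qquad W_{21}=x_1+ix_2-\mathcal Vs,\qquad W_{12},\,W_{22}=2L+O(1),
\end{equation}
and the inside of the cone is $4Ls+x\cdot x>0$. So as $L\to\infty$ the shifted field $\mathcal B_L(x)=\mathcal B(Ln_1+x)$ converges almost everywhere to
\begin{equation}
\mathcal B_\infty=m\exp\big[i\arg\big(x_1+ix_2-\mathcal V\max(s,0)\big)\big].
\end{equation}
This is precisely the kink solved in Sec.~4. Let $\mathcal F^{(L)}$ and $\mathcal F^{(\infty)}$ solve the Dirac equation in the two backgrounds, with the same square integrable data at a time $t_0$. By Duhamel's formula,
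\begin{equation}\label{transfer}
\|\mathcal F^{(L)}(t)-\mathcal F^{(\infty)}(t)\|\le\int_{t_0}^t\big\|(\mathcal B_L-\mathcal B_\infty)\,\mathcal F^{(\infty)}(t')\big\|\,dt'\longrightarrow0 .
\end{equation}
The limit follows from dominated convergence, since $|\mathcal B_L-\mathcal B_\infty|\le2m$.

It remains to find $Q$. In the centre-of-mass frame let the vortices have velocities $\pm\boldsymbol\beta\ne0$ and Lorentz factor $\gamma$. Let their oriented unit tangents ${\bf e}_1,{\bf e}_2$ be perpendicular to $\boldsymbol\beta$ and make an angle $0<\alpha<\pi$. Then
\begin{equation}
\ell_1=(1,\boldsymbol\beta+{\bf e}_1/\gamma),\quad
n_1=(1,\boldsymbol\beta-{\bf e}_1/\gamma),\quad
\ell_2=(1,-\boldsymbol\beta+{\bf e}_2/\gamma),
\end{equation}
\begin{equation}
\ell_1\cdot n_1=\frac2{\gamma^2},\qquad
\ell_1\cdot\ell_2=2-\frac{2\cos^2(\alpha/2)}{\gamma^2},\qquad
\ell_2\cdot n_1=2-\frac{2\sin^2(\alpha/2)}{\gamma^2}.
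\end{equation}
A spinon of energy $E=\gamma k$ in this frame has $P=E\ell_1$. By Eq.~(\ref{inv}), $P'=E\ell_2\,(\ell_1\cdot n_1)/(\ell_2\cdot n_1)$, and
\begin{equation}\label{Q}
Q=\frac{2E}\gamma\sqrt{\frac{\gamma^2-\cos^2(\alpha/2)}{\gamma^2-\sin^2(\alpha/2)}} .
\end{equation}
The same value holds on vortex 2. We have thus arrived at the following result.

{\it In the reconnection (\ref{rec}), a trapped spinon of energy $E$ which meets a kink far from the crossing remains a zero mode with probability (\ref{P0}). It is emitted with probability (\ref{dM}) and distribution (\ref{d2p}), and otherwise it enters a massive bound state. In all three formulas $Q$ is given by (\ref{Q}).}

Here ``far'' means that $L\to\infty$ is taken first, and the times of preparation and detection are then sent to $\mp\infty$ relative to the encounter. For a wave packet the probabilities are averaged over its energy distribution.

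As an example take a crossing at right angles. Then $Q=2k$ at every speed, and $P_0=(1+k^2/m^2)^{-3}$. Already at $k=m$ only one spinon in eight remains a zero mode. At most $3m/32$ zero modes per unit incoming length are left behind the kink. A smooth loop, by comparison, holds fermions up to energies of order $m\sqrt{mR}$ \cite{Harigaya}.

If the spinons are neutrinos, a reconnection therefore releases almost all the incoming ones with $Q\gg m$. The release is not confined to the moment of crossing. It continues as the two kinks sweep along the vortices, and the energetic neutrinos leave in two narrow beams along $\ell_1$ and $\ell_2$ with nearly the energies they had. Much higher energies occur only in the steep tail (\ref{tail}). The bulk of an extremely high energy signal must then come from energy which was stored on the vortex beforehand.

\section{Conclusions and discussions}

We have turned the proposal that reconnecting vortices release their trapped spinons into an emission law. On any travelling wave the Dirac equation is equivalent to a kicked planar atom. This gives the bounds (\ref{upper}), (\ref{lower}) and (\ref{cap}) for every vortex profile. For thin unit vortices the atom is hydrogen and the spectrum is known in closed form. The explicit condensate (\ref{rec}) carries the result over to a reconnection at any angle and speed. The calculation uses only the Yukawa coupling in (\ref{eom}), so it applies equally to light fermions on other global strings.

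The condensate has been treated throughout as a background, without the back-reaction of the spinons. The travelling waves are exact solutions at finite core radius, but the reconnecting field (\ref{rec}) belongs to the thin-vortex description. That description neglects the deflection of the vortices by their mutual long-range force, and we have not proved that finite-core solutions converge to it. The argument (\ref{transfer}) does apply to any bounded condensate which approaches the kink locally, and Eq.~(\ref{width}) controls the rounding of the kink. We have not treated spinons which pass close to the crossing itself, or the pairs which may be created there.

\end{document}
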